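# The embedding conjectures for permutation polytopes: the optimal exponent is two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumeister, Haase, Nill and Paffenholz conjectured that every $d$-dimensional permutation polytope can be realized by a permutation group of degree at most $2d$. We disprove the weak and the strong form of this conjecture, and show that the optimal degree bound is $d^{2+o(1)}$ for each of combinatorial, lattice and stable equivalence. An explicit counterexample has dimension $29$. The main tool extends the method by which Baumeister and Ladisch recovered the symmetric group from the face lattice of the Birkhoff polytope.

## 1. Introduction

All groups are finite. For a real representation $\rho$ of $G$, let $P(\rho)=\operatorname{conv}\rho(G)$. For $G\le S_n$, the convex hull $P(G)$ of its permutation matrices is a *permutation polytope*.

Two representations of a group are *stably equivalent* if they have the same nontrivial irreducible constituents. Representations of two groups are *effectively equivalent* if they become stably equivalent under some isomorphism of the groups. Their polytopes are then affinely equivalent [BHNP, §2]. A *lattice equivalence* is an affine equivalence that matches the integer matrices in the two affine hulls.

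For a permutation group $G$, define:

- $n_{\rm comb}(G)$, the least $n$ such that $P(G)$ is combinatorially equivalent to $P(G')$ for some $G'\le S_n$;
- $n_{\rm lat}(G)$, the same number for lattice equivalence;
- $n_{\rm st}(G)$, the least degree of a stably equivalent permutation representation.

Let $n_{\rm comb}(d)$, $n_{\rm lat}(d)$ and $n_{\rm st}(d)$ be the suprema over all $G$ with $\dim P(G)=d$. The first is at most each of the other two.

Billera and Sarangarajan [BS] proved that every combinatorial type of $d$-dimensional face of a Birkhoff polytope $P(S_n)$ already occurs in $P(S_{2d})$. Baumeister, Haase, Nill and Paffenholz [BHNP, §5] proposed analogues for permutation polytopes. Their **weak embedding conjecture** asserts $n_{\rm comb}(d)\le 2d$, with a variant for lattice equivalence. Their **strong embedding conjecture** asserts $n_{\rm st}(d)\le 2d$.

**Previous results.** The conjectures are supported by the classification in dimensions $d\le4$ [BHNP, Theorem 4.1]. The cube gives $n_{\rm comb}(d)\ge 2d$ [BHNP, Theorem 3.5 and Corollary 3.6], and I know of no earlier lower bound exceeding $2d$. The bound $n_{\rm st}(d)=O(d^2)$ follows easily from the dimension formula of Guralnick and Perkinson [GP], by discarding redundant orbits.

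**New results.**

**Theorem A.** *For every $\varepsilon>0$ and all sufficiently large $d$,*
$$d^{2-\varepsilon}\le n_{\rm comb}(d)\le n_{\rm st}(d)\le \frac{d(d+1)}{\log_3(d+1)} .$$
*Moreover, $n_{\rm lat}(d)=O(d^2\log d)$. Thus all three functions are $d^{2+o(1)}$.*

**Theorem B.** *There is an abelian permutation group $G$ with $\dim P(G)=29$ and $n_{\rm comb}(G)=60$.*

Section 7 shows that the analogous embedding statement for faces also fails.

**Method.** To bound $n_{\rm comb}$ from below, we must control every group that produces a given face lattice. Baumeister and Ladisch [BL] did this for the Birkhoff polytope. They observed that any such group gives two commuting regular subgroups of the combinatorial symmetry group, and they classified these pairs using the Chermak–Delgado measure [CD].

In Section 4 we use this idea to show that a large Cartesian power of any faithful action without fixed points can be enlarged to an action determined by its face lattice. The enlargement adds little to the dimension. In Section 5 we construct actions whose powers have no small stably equivalent actions.

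## 2. Preliminaries

For a representation $\rho$ of $G$, let $\mathcal A(\rho)\subseteq\mathbb R^G$ be the span of the constants and the matrix entries. This space is invariant under left and right translations. By standard representation theory, two representations are stably equivalent exactly when they have the same space $\mathcal A$. For a $G$-set $\Omega$, the space $\mathcal A(\Omega)$ is spanned by the indicators of the sets $\{g:g\omega=\omega'\}$.

If $\rho$ is faithful, we identify the vertices of $P(\rho)$ with $G$. Then $\mathcal A(\rho)$ is the space of affine functions on the vertices, and has dimension $\dim P(\rho)+1$.

A *coface* is the support of a nonnegative function in $\mathcal A(\rho)$. Equivalently, it is the complement of the vertex set of a face. Combinatorial equivalences are the vertex bijections that match the cofaces, and they preserve dimension. A *symmetry* always means a combinatorial self-equivalence. The *density* of a subset is its relative size.

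The first lemma adapts the averaging argument in [BL, Lemma 4.1].

**Lemma 1.** *Let $\Omega$ be a $G$-set, and let $\mathcal A'\subseteq\mathbb R^G$ be a subspace invariant under left translations. If every point stabilizer is the support of a nonnegative function in $\mathcal A'$, then $\mathcal A(\Omega)\subseteq\mathcal A'$.*

*Proof.* Suppose $f\ge0$ has as its support a subgroup $K$. The sum of the left $K$-translates of $f$ is a positive multiple of $1_K$. Hence $\mathcal A'$ contains the indicators of all left cosets of point stabilizers, and these span $\mathcal A(\Omega)$. ∎

Say that a space of functions has *type* $(\delta,\mathcal F)$ if every nonzero nonnegative member has support of density at least $\delta$, with equality exactly for the positive multiples of the indicators of sets in $\mathcal F$.

The facets of $P(S_5)$ are given by the vanishing of single matrix entries. Therefore its space $\mathcal B$ of affine functions has type $(1/5,\mathcal F)$, where $\mathcal F$ consists of the sets $\{\pi:\pi(i)=j\}$.

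**Lemma 2.** *If $\mathcal A_i$ has type $(\delta_i,\mathcal F_i)$ for $i=1,2$, then $\mathcal A_1\otimes\mathcal A_2$ has type $(\delta_1\delta_2,\{C_1\times C_2:C_i\in\mathcal F_i\})$.*

*Proof.* Let $0\ne f\ge0$, and let $C_1,C_2$ be the projections of its support. Summing $f$ over the second variable shows that $C_1$ has density at least $\delta_1$. Each fibre over $C_1$ has density at least $\delta_2$. This gives the bound.

Equality forces $C_1\in\mathcal F_1$ and, symmetrically, $C_2\in\mathcal F_2$. The support is then all of $C_1\times C_2$, and $f$ is constant on each of its rows and columns. ∎

We will use the standard fact that two commuting transitive permutation groups are both regular.

Let $\Gamma$ be the group of maps $\pi\mapsto\sigma\pi^{\pm1}\tau$ on $S_5$.

**Lemma 3** ([BL, Lemmas 2.1, 2.4 and 2.5]). *The natural map $S_5\wr C_2\to\Gamma$ is an isomorphism. The only pair of commuting regular subgroups of $\Gamma$ consists of the left and the right multiplications.*

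**Lemma 4.** *Let $L,R$ be commuting regular subgroups of $\Gamma\wr S_t$ in its product action on $S_5^t$. Then $L=\prod L_i$ and $R=\prod R_i$, where in each coordinate $L_i,R_i$ are the left and right multiplication groups in some order.*

*Proof.* Let $l\in L$. The group $R$ is transitive, commutes with $l$, and preserves Hamming distance. So the number of coordinates in which $x$ and $lx$ agree is independent of $x$.

Suppose that $l$ permutes $c\ge2$ coordinates cyclically. Write $(lx)_{i+1}=\phi_i(x_i)$ for $i\in\mathbb Z/c$, with bijections $\phi_i$. Choosing these $x_i$ successively, we can obtain at least $c-1$ agreements in this cycle. We can also obtain none, since each choice must avoid at most two of $120$ values. The other coordinates are unaffected, which is a contradiction.

Thus $L\le\Gamma^t$, and likewise $R\le\Gamma^t$. Their projections $L_i,R_i$ are commuting and transitive, so Lemma 3 applies. Comparing orders gives $L=\prod L_i$ and $R=\prod R_i$. ∎

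## 3. Proof of Theorem B

Let $G=C_2^5\times C_3^2$, with elements $(x,y)$. For each of the ten pairs $(i,j)$, let $G$ act on a copy of $C_2\times C_3$ by translation by $(x_i,y_j)$. The degree is $60$.

We have $\mathcal A=\mathcal A_1\otimes\mathcal A_2$, where $\mathcal A_1$ consists of the functions $\sum_i\phi_i(x_i)$ and $\mathcal A_2$ of the functions $\sum_j\psi_j(y_j)$. These spaces have dimensions $6$ and $5$, so $\dim P(G)=29$.

Any $f\in\mathcal A_1$ can be written as $\min f+\sum_i(\phi_i-\min\phi_i)$. Hence $\mathcal A_1$ has minimum density $1/2$, with extremal sets $\{x_i=a\}$. Similarly, $\mathcal A_2$ has minimum density $1/3$, with extremal sets $\{y_j=b\}$.

By Lemma 2, the smallest nonempty cofaces are the sixty sets $\{x_i=a,\ y_j=b\}$, of density $1/6$. Their indicators span $\mathcal A$, so every symmetry preserves $\mathcal A$.

Two distinct such sets meet in density $1/12$ exactly when they share $(j,b)$ and have different $i$. Taking the union over each connected component of this relation recovers the sets $\{y_j=b\}$. Intersections of density $1/18$ recover the sets $\{x_i=a\}$ in the same way. Hence every symmetry has the form $(x,y)\mapsto(\alpha_1x,\alpha_2y)$.

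Now let $G'\le S_n$ have a combinatorially equivalent polytope, with function space $\mathcal A'$. Identify the two vertex sets. Translations of $G'$ are symmetries, so they preserve $\mathcal A$. Lemma 1 gives $\mathcal A'\subseteq\mathcal A$, and equality follows by dimension.

The left and right multiplications of $G'$ project to commuting transitive groups on each of $C_2^5$ and $C_3^2$. These projections are regular. Therefore $G'=G_1'\times G_2'$, compatibly with the product decomposition of the vertex set, where $|G_1'|=32$ and $|G_2'|=9$.

Put $\mathcal A_0=\mathcal A_1\otimes1+1\otimes\mathcal A_2$. It has dimension $10$. Since the two group orders are coprime, every point stabilizer of $G'$ is a product $K_1\times K_2$. It is also a coface, so its index is at most $6$.

- If the index is less than $6$, then $K_1=G_1'$ or $K_2=G_2'$. The matrix entries of this orbit depend on only one of $x,y$, so they lie in $\mathcal A_0$.
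- If the index is $6$, the stabilizer is normal, because $K_1$ has index $2$ and $G_2'$ is abelian. The entries span a $6$-dimensional space that meets $\mathcal A_0$ in dimension at least $4$.

Since $\dim\mathcal A/\mathcal A_0=20$, there must be at least ten orbits of size $6$. Thus $n\ge60$. ∎

## 4. Recovering an action from its face lattice

Let $G\ne1$ act faithfully on $X$, with every orbit of size at least $2$. Put $m=|G|$ and $\Delta=\{1,\dots,5\}$, and let $Y$ be the regular $G$-set.

The wreath product $W=S_5^Y\rtimes G$ acts on $Y\times\Delta$ by maps $(y,\delta)\mapsto(hy,\pi_y\delta)$. It therefore acts on the set $Z=\Delta^Y$ of transversals of the blocks $\{y\}\times\Delta$. Set
$$E=W^r,\qquad N=(S_5^Y)^r,\qquad \Omega_r=X^r\sqcup Z_1\sqcup\dots\sqcup Z_r .$$
Here $E$ acts on $X^r$ through $E/N=G^r$, and on the copy $Z_e$ of $Z$ through its $e$-th factor. This action is faithful. Let $P_r$ be its permutation polytope.

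**Theorem C.** *Suppose $2^r>|W|$. Every faithful real representation whose polytope is combinatorially equivalent to $P_r$ is effectively equivalent to the representation of $E$ on $\mathbb R^{\Omega_r}$.*

*Proof.* Write $\mathcal A(\Omega_r)=\mathcal A_0+\sum_{e=1}^r\mathcal A_e$, where $\mathcal A_0=\mathcal A(X^r)$ and $\mathcal A_e=\mathcal A(Z_e)$. Inversion $\iota_e$ in the $e$-th factor of $E$ permutes the matrix entries, so it is a symmetry.

**Step 1. Symmetries permute the cosets of $N$.**

Let $f=f_0+\sum f_e$ be decomposed accordingly. The function $f_0$ is constant on $N$-cosets, and $f_e$ depends only on $g_e\in W$.

If $f$ is not constant on $N$-cosets, then some $f_e$ is nonconstant on a coset of $S_5^Y$. For every choice of the other $r-1$ coordinates, $f$ is then nonzero at some value of $g_e$. Its support has density at least $1/|W|$. So every coface of density less than $1/|W|$ is a union of $N$-cosets.

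The cofaces $\{g:gx=x'\}$ with $x,x'\in X^r$ have density at most $2^{-r}<1/|W|$. They separate the $N$-cosets, since $G^r$ is faithful on $X^r$. Thus two vertices lie in the same coset exactly when they lie in the same cofaces of density less than $1/|W|$.

**Step 2. Symmetries permute the sets $C_e(z,z')=\{g:g_ez=z'\}$, for $z,z'\in Z$.**

Each of these sets is a coface with density $5^{-m}$ in every $N$-coset. We show that no other coface has this property.

Suppose the support of $f\ge0$ has it. Identify one coset with $S_5^{mr}$. On this coset,
$$f=\min f+\sum_e(f_e-\min f_e).$$
The summands indexed by $e$ are nonnegative members of $\mathcal B^{\otimes m}$ in disjoint sets of variables. By Lemma 2, each nonzero summand has support of density at least $5^{-m}$, and two of them would together give a larger density. Hence $\min f=0$ and exactly one summand is nonzero. By Lemma 2 again, $f$ agrees on this coset with a positive multiple of some $1_{C_e(z,z')}$.

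It remains to show that $(e,z,z')$ does not depend on the coset. Let $U_0\subset\mathbb R^\Delta$ be the sum-zero subspace, and let $\tau$ be the representation of $W$ on $U=U_0^{\otimes Y}\subset\mathbb R^Z$. Let $u_z$ be the orthogonal projection of the basis vector $z$ to $U$. These vectors are nonzero and pairwise nonproportional, and $\tau(w)u_z=u_{wz}$. The group $S_5^Y$ fixes no nonzero vector of $U$, and the stabilizer of $z$ in $S_5^Y$ has fixed space $\mathbb Ru_z$.

For a coset $Ng$, define
$$\Phi_e(f,Ng)=\sum_{h\in Ng}f(h)\tau(h_e).$$
This vanishes for $f\in\mathcal A_0$, and for $f\in\mathcal A_{e'}$ with $e'\ne e$. The set $C_e(z,z')\cap Ng$ is a left coset of the stabilizer of $z\in Z_e$ in $N$. Averaging over that stabilizer gives
$$\Phi_e\big(1_{C_e(z,z')},Ng\big)=\frac{|N|}{5^m}\,\frac{u_{z'}u_z^{\mathsf T}}{\|u_z\|^2}.$$
By linearity, $\Phi_e(f,Ng)$ is independent of the coset for every $f\in\mathcal A(\Omega_r)$.

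For our function $f$, exactly one of these $r$ operators is nonzero. Its index determines $e$, its kernel determines $z$, and its image determines $z'$. This proves the claim. It also shows that distinct triples give distinct sets.

**Step 3. Symmetries are induced by permutations of points.**

Let $D=\{1,\dots,r\}\times Y\times\{-,+\}\times\Delta$, with halves $D^-$ and $D^+$. Call the $2mr$ copies of $\Delta$ *blocks*.

Regard $g\in E$ as the perfect matching of $D$ that joins each point of $D^-$ to its image in $D^+$. Regard a triple $t=(e,z,z')$ as the transversal $z^-\cup z'^+$ of the $2m$ blocks with index $e$, and write $C(t)=C_e(z,z')$. Then $g\in C(t)$ exactly when $t$ is a union of edges of $g$.

For $t\ne t'$, consider the ratio
$$\frac{|C(t)\cap C(t')\cap Ng|}{|C(t)\cap Ng|}.$$
It is $5^{-m}$ if the indices $e$ differ. Otherwise it is a product over the $m$ pairs of blocks with index $e$ matched by $g$. A pair contributes $1$, $0$ or $1/4$ according as $t,t'$ differ in zero, one or two of its blocks.

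Since $G$ is transitive on $Y$, the ratio equals $1/4$ for some coset exactly when $t,t'$ have the same index and differ in precisely one minus block and one plus block. Call such transversals *neighbours*. By Steps 1 and 2, symmetries preserve this relation.

Suppose $t\ne t'$ have the same index and differ in $a$ minus blocks and $b$ plus blocks. They have $c(a)c(b)$ common neighbours, where
$$c(0)=4m,\qquad c(1)=3,\qquad c(2)=2,\qquad c(j)=0\quad(j\ge3).$$
This number is $12m$ exactly when $a+b=1$. Transversals with different indices have no common neighbours.

Hence each symmetry $\alpha$ acts on the transversals as an automorphism of a disjoint union of $r$ Hamming graphs on $\Delta^{2m}$. Each such graph has automorphism group $S_5\wr S_{2m}$ [BCN, §9.2]. So there is a unique permutation $\hat\alpha$ of $D$, permuting the blocks, such that $\alpha(C(t))=C(\hat\alpha t)$ for all $t$.

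Two distinct points form an edge of $g$ exactly when every $t$ with $g\in C(t)$ contains both or neither. Therefore $\hat\alpha$ carries the matching $g$ to the matching $\alpha(g)$. The map $\alpha\mapsto\hat\alpha$ is an injective homomorphism, and we use it as an identification. The symmetry $\iota_e$ exchanges the two signs at index $e$.

**Step 4. If $L,R$ are commuting regular groups of symmetries, then $L$ is conjugate, by a symmetry, to the group of left multiplications of $E$.**

Let $L_0,R_0$ be the setwise stabilizers of the coset $N$. By Step 1 they act regularly on $N$.

The coset $N$ consists of all matchings that match block $(e,y,-)$ with block $(e,y,+)$ for every $(e,y)$. The permutations of $D$ that permute the blocks and preserve this pairing form the group $(S_5\wr C_2)\wr S_{mr}$. It contains $L_0$ and $R_0$, and it acts faithfully on $N$ as $\Gamma\wr S_{mr}$.

By Lemma 4, there is a set $I$ containing one block from each pair such that $L_0$ is the product of the symmetric groups of the blocks in $I$. Likewise, $R_0$ is the product over the remaining blocks.

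Suppose $I$ contained a minus block and a plus block with the same index $e$. Some $g\in E$ matches these two blocks. A nonidentity element of $L_0$ permuting them compatibly would fix $g$, contradicting regularity. Thus, after conjugating by suitable $\iota_e$, we may assume that $I$ consists of all plus blocks.

Now a point of $D^-$ shares its $R_0$-stabilizer with no other point of $D$. Since $L$ centralizes $R_0$, it fixes $D^-$ pointwise. Therefore $l(g)=l(1)g$ for all $l\in L$ and $g\in E$, as required.

**Step 5. Conclusion.**

Let $\rho$ be a faithful representation of $G'$, and let $\phi:G'\to E$ be a combinatorial equivalence from $P(\rho)$ to $P_r$. It carries the left and right multiplications of $G'$ to commuting regular groups of symmetries.

By Step 4, after composing $\phi$ with a symmetry, we may assume that it carries left multiplications to left multiplications and that $\phi(1)=1$. Then $\phi$ is a group isomorphism, and we identify $G'$ with $E$.

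Every point stabilizer of $\Omega_r$ is a coface of $P_r$, and hence of $P(\rho)$. Lemma 1 gives $\mathcal A(\Omega_r)\subseteq\mathcal A(\rho)$. The dimensions agree, so the spaces are equal. ∎

## 5. Actions whose powers need many points

**Proposition 5.** *For every $0<\varepsilon<1$ there are a group $G\ne1$ and a faithful $G$-set $X$, with all orbits of size at least $2$, having the following property. For every $r\ge1$, every $G^r$-set stably equivalent to $X^r$ has at least $|G|^{(2-\varepsilon)r}$ points.*

The orbits will be indexed by integer points on a sphere. This device goes back to Behrend [Be], and its use here resembles a construction of matching vector families in [DGY].

### The construction

Fix integers $q\ge2$, $s\ge3$ and $B\ge2$, and put $\nu=(q-1)s$. Choose a prime $p$ with
$$\nu B^{q+1}<p\le2\nu B^{q+1}.$$
Write $\mathbb F=\mathbb F_p$ and $J=\mathbb Z/q$.

The squared Euclidean norm takes at most $\nu B^{2q}$ values on $\{0,\dots,B^q-1\}^\nu$. So this box has a subset $S$ on which the squared norm is a constant $\mu$, with
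$$|S|\ge B^{q(\nu-2)}/\nu. \tag{1}$$
Expand $\xi\in S$ in base $B$ as
$$\xi=\sum_{k=0}^{q-1}B^k\xi^{(k)},\qquad \xi^{(k)}\in\{0,\dots,B-1\}^\nu .$$
We also view integer vectors modulo $p$. We split each $w\in\mathbb F^\nu$ into parts $w[j]\in\mathbb F^s$, indexed by $j\in J\setminus\{0\}$.

Let $T=\mathbb F^{s+q^2}$, with coordinates $y\in\mathbb F^s$ and $x_{i,k}$ for $i\in J$ and $0\le k<q$. Let $H=T\rtimes C_q$ act on $T\times J$ by translations in $T$ and by the shift
$$\sigma(y,x,j)=(y,x',j+1),\qquad x'_{i+1,k}=x_{i,k}.$$
Then $H$ also acts on functions $T\times J\to\mathbb F$.

Let $V$ be the space of functions $f$ such that, for every $j$, the function $f(\cdot,\cdot,j)$ is affine and does not involve $x_{j,0},\dots,x_{j,q-1}$. It is an $H$-module of dimension
$$\dim V=q\big(1+s+q(q-1)\big).$$
Put $G=V\rtimes H$. It acts on functions by $f\mapsto v+hf$.

For $\xi\in S$, define
$$Q_\xi(y,x,j)=\sum_{i\ne j}\sum_{k=0}^{q-1}x_{i,k}\,\big\langle\xi^{(k)}[j-i],y\big\rangle .$$
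This function is fixed by $\sigma$. On layer $j$ it has degree at most two and involves none of the $x_{j,k}$. Consequently $hQ_\xi-Q_\xi\in V$ for all $h\in H$, so $Q_\xi+V$ is a $G$-orbit. Define
$$X=\bigsqcup_{\xi\in S}(Q_\xi+V).$$

### Characters of a subgroup

Let $\ell_k\in T$ act on functions by substituting $x_{0,k}+1$ for $x_{0,k}$. Put $\Lambda=\langle\ell_0,\dots,\ell_{q-1}\rangle\cong\mathbb F^q$ and $A=V\rtimes\Lambda$. For $w\in\mathbb F^\nu$, define a linear form on $V$ by
$$\lambda_w(f)=f(0,0,0)+\sum_{j\ne0}\big(f(w[j],0,j)-f(0,0,j)\big).$$
We need three properties.

**(a)** *The form $\lambda_w$ is $\Lambda$-invariant. For fixed $f\in V$, the value $\lambda_w(f)$ is affine in $w$.*

Indeed, layer $0$ of $f$ involves no $x_{0,k}$, and every layer is affine.

**(b)** *The kernel of $\lambda_w$ contains no nonzero $H$-submodule.*

Since $T$ is a $p$-group, every nonzero submodule contains a nonzero $T$-fixed function. Such a function is constant on each layer. After a shift, its value on layer $0$ is nonzero, and $\lambda_w$ returns that value.

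**(c)** *We have $\lambda_w(\ell_kQ_\xi-Q_\xi)=\langle\xi^{(k)},w\rangle$.*

Indeed, the difference vanishes on layer $0$ and equals $\langle\xi^{(k)}[j],y\rangle$ on layer $j\ne0$.

Fix $r$. For $w=(w_1,\dots,w_r)\in(\mathbb F^\nu)^r$ and $v\in V^r$, write $\lambda_w(v)=\sum_e\lambda_{w_e}(v_e)$. Let $\ell_{e,k}$ denote $\ell_k$ in factor $e$, and let $\omega$ be a primitive complex $p$-th root of unity. By (a), for each $b\in\mathbb F^{rq}$ the formula
$$\theta_{w,b}\Big(v\prod_{e,k}\ell_{e,k}^{a_{e,k}}\Big)=\omega^{\lambda_w(v)+\sum_{e,k} b_{e,k}a_{e,k}}$$
defines a linear character of $A^r$.

A linear character occurs in a transitive permutation module exactly when it is trivial on a point stabilizer. The stabilizer of $Q_\eta$ in $A$ is generated by the elements $(Q_\eta-\ell_kQ_\eta,\ell_k)$. Thus (c) shows that $\theta_{w,b}$ occurs in $\mathbb C[X^r]$ if and only if
$$\text{there is }\eta\in S^r\text{ with }b_{e,k}=\langle\eta_e^{(k)},w_e\rangle\text{ for all }e,k. \tag{2}$$

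For $\xi\in S^r$, let $\theta_\xi$ be the character with $w=\xi$ and $b_{e,k}=\langle\xi_e^{(k)},\xi_e\rangle$. By (2), it occurs in $\mathbb C[X^r]$.

**Lemma 6.** *Let $O$ be a transitive $G^r$-set all of whose irreducible constituents occur in $\mathbb C[X^r]$. If $\theta_\xi$ occurs in $\mathbb C[O]$ for some $\xi\in S^r$, then this $\xi$ is unique, and $|O|\ge(|V|/p)^r$.*

*Proof.* The group $V^r$ is transitive on each orbit of $X^r$. So the only constituent of $\mathbb C[X^r]$ on which $V^r$ acts trivially is the trivial one. The same holds for $\mathbb C[O]$, and hence $V^r$ is transitive on $O$.

Let $K$ be a point stabilizer in $V^r$. Since $V^r$ is abelian, $K$ is its kernel on $O$. Thus $K$ is an $H^r$-submodule, and it lies in $\ker\lambda_\xi$. By (b), it meets each factor $V_e$ trivially.

For $v\in K$ and $h$ in the $e$-th factor of $H^r$, we have $hv-v\in K\cap V_e=0$. Every component of $v$ is therefore $H$-fixed, and so is a constant function. Hence $|K|\le p^r$, which gives the bound on $|O|$. Also, all the forms $\lambda_w$ agree on tuples of constant functions, so they all vanish on $K$.

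The stabilizer in $A^r$ of a point of $O$ is generated by $K$ and elements $v_{e,k}\ell_{e,k}$ with $v_{e,k}\in V^r$. Thus $\theta_{w,b}$ occurs in $\mathbb C[O]$ exactly when
$$b_{e,k}=\beta_{e,k}(w):=-\lambda_w(v_{e,k})\qquad\text{for all }e,k.$$
Every such character also occurs in $\mathbb C[X^r]$. By (2), for every $w$ there is an $\eta\in S^r$ with
$$\beta_{e,k}(w)=\langle\eta_e^{(k)},w_e\rangle\qquad\text{for all }e,k. \tag{3}$$

The function $\beta_{e,k}$ is affine by (a), and by (3) it vanishes whenever $w_e=0$. Therefore $\beta_{e,k}(w)=\langle c_{e,k},w_e\rangle$ for some vector $c_{e,k}$. Taking $w_e$ to be a unit vector in (3) shows that we may take $c_{e,k}\in\{0,\dots,B-1\}^\nu$. Put
$$\zeta_e=\sum_kB^kc_{e,k}\in\{0,\dots,B^q-1\}^\nu .$$

Apply (3) with $w=\zeta$. Both inner products, computed over the integers, lie in $[0,\nu B^{q+1}]\subset[0,p)$. So they are equal as integers. Multiplying by $B^k$ and summing gives $\|\zeta_e\|^2=\langle\eta_e,\zeta_e\rangle$. By Cauchy–Schwarz, $\|\zeta_e\|^2\le\mu$.

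Finally, let $\xi\in S^r$ be any tuple for which $\theta_\xi$ occurs in $\mathbb C[O]$. Then $\langle c_{e,k},\xi_e\rangle=\langle\xi_e^{(k)},\xi_e\rangle$, again as integers. Summing as before gives $\langle\zeta_e,\xi_e\rangle=\mu$. Hence
$$\|\zeta_e-\xi_e\|^2=\|\zeta_e\|^2-\mu\le0,$$
so $\xi=\zeta$. ∎

### Proof of Proposition 5

The permutation module of a $G^r$-set stably equivalent to $X^r$ contains every $\theta_\xi$. By Lemma 6, the set has at least $\kappa^r$ points, where $\kappa=|S||V|/p$.

We have $|G|=q\,p^{\dim V+s+q^2}$. For fixed $q$ and $s$, we have $\log p=(q+1)\log B+O(1)$. Thus (1) gives
$$\liminf_{B\to\infty}\frac{\log\kappa}{\log|G|}\ \ge\ \frac{\dim V-1+\frac{q}{q+1}(\nu-2)}{\dim V+s+q^2}.$$
As $s\to\infty$, the right side tends to $2q^2/(q+1)^2$. Choosing first $q$, then $s$, then $B$ large, we obtain $\kappa\ge|G|^{2-\varepsilon}$.

Replacing $G$ by its image on $X$, if necessary, makes the action faithful and preserves the conclusion. ∎

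## 6. Proof of Theorem A

### The lower bound

Take $G$ and $X$ from Proposition 5, put $m=|G|$, and form $P_r$ as in Section 4. For all large $r$, Theorem C applies and
$$\dim P_r+1\le m^r+r|W|\le2m^r.$$

Suppose that $G'\le S_n$ and that $P(G')$ is combinatorially equivalent to $P_r$. By Theorem C, there is an $E$-set $\Omega'$ of size $n$ that is stably equivalent to $\Omega_r$.

Passing to $N$-orbits retains exactly the constituents on which $N$ acts trivially. The set $\Omega_r/N$ consists of $X^r$ and $r$ fixed points. So the $G^r$-set $\Omega'/N$ is stably equivalent to $X^r$, and Proposition 5 gives
$$n\ge|\Omega'/N|\ge m^{(2-\varepsilon)r}.$$

Given a large $d$, choose $r$ with $2m^r\le d<2m^{r+1}$. The product of $P_r$ with a suitable cube is a permutation polytope of dimension exactly $d$.

We use the product theorem [BHNP, Theorem 3.5]: if $P(G')$ is combinatorially a product $P\times Q$, then $G'$ is a direct product of subgroups with disjoint supports whose polytopes are combinatorially equivalent to $P$ and $Q$. So any realization of our product in degree $n$ gives a realization of $P_r$ in degree $n$. Hence
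$$n_{\rm comb}(d)\ge\big(d/(2m)\big)^{2-\varepsilon}\ge d^{2-2\varepsilon}$$
for all large $d$. Since $\varepsilon$ was arbitrary, the lower bound follows.

### The upper bound for stable equivalence

Let $G$ act faithfully on $\Omega$, with a polytope of dimension $d\ge1$. Every orbit $O$ has at most $d+1$ points. Indeed, for fixed $x\in O$, the indicators of the sets $\{g:gx=x'\}$ with $x'\in O$ are linearly independent.

Let $M_i$ run over the distinct nontrivial irreducible constituents of $\mathbb Q[\Omega]$. Let $G_i=G/K_i$ be the image of $G$ on $M_i$, and let $a_i$ be the dimension of its rational span in $\operatorname{End}(M_i)$. Wedderburn's theorem gives $\sum a_i=d$.

The integral span of $G_i$ is a ring $R_i$ of rank $a_i$, on which $G_i$ acts faithfully by left multiplication. By Minkowski's lemma, reduction modulo $3$ is injective on finite groups of integer matrices. Distinct elements of $G_i$ are therefore distinct in $R_i/3R_i$, so $|G_i|\le3^{a_i}$.

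Choose an orbit $O_i$ whose module contains $M_i$. The module of $O_i/K_i$ still contains $M_i$, and it embeds in $\mathbb Q[O_i]$. So $\bigsqcup_i O_i/K_i$ is stably equivalent to $\Omega$. Since $3^a/a$ is increasing for $a\ge1$,
$$|O_i/K_i|\le\min(d+1,3^{a_i})\le a_i\,\frac{d+1}{\log_3(d+1)}.$$
Summing over $i$ proves the bound.

### The upper bound for lattice equivalence

For a union of orbits $\Omega'\subseteq\Omega$, let $M(\Omega')\subset\mathcal A(\Omega)$ be the integral span of its matrix entries. At most $d$ orbits are needed for this lattice to have full rank $d+1$. Let $\Omega'$ be their union.

Evaluation at $d+1$ affinely independent vertices embeds $M(\Omega)$ in $\mathbb Z^{d+1}$. The image of $M(\Omega')$ contains $d+1$ independent $0/1$-vectors. By Hadamard's inequality,
$$[M(\Omega):M(\Omega')]\le(d+1)^{(d+1)/2}.$$
While this index exceeds $1$, adding a suitable orbit at least halves it. Thus $O(d\log d)$ orbits, with $O(d^2\log d)$ points in total, suffice to make $M(\Omega')=M(\Omega)$.

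Every omitted entry is then an integer linear combination of retained entries. So restriction to $\Omega'$ is a lattice equivalence. This completes the proof of Theorem A. ∎

## 7. Faces

The literal analogue of the Billera–Sarangarajan theorem, for faces of permutation polytopes, fails already in dimension $7$.

**Proposition 7.** *For every $k\ge1$, some permutation polytope has a face $F$ of dimension $2k+1$ that is not combinatorially equivalent to a face of any $P(G')$ with $G'\le S_n$ and $n<2k^2$.*

*Proof.* Let $(c,a,b)\in\mathbb F_3\times\mathbb F_3^k\times\mathbb F_3^k$ act by translation on one copy of $\mathbb F_3$ for each of the forms $c$, $a_i$, $b_j$ and $a_i+b_j-c$. Requiring every form to avoid the value $2$ defines a face $F$. It is affinely equivalent to
$$\operatorname{conv}\{(c,a,b)\in\{0,1\}^{2k+1}:0\le a_i+b_j-c\le1\text{ for all }i,j\}.$$

This polytope has dimension $2k+1$. It is centrally symmetric with antipodal vertices $\mathbf 0$ and $\mathbf 1$, so no proper face contains both. Let $u_i$ and $v_j$ be the unit vectors for $a_i$ and $b_j$. Each pair $\{u_i,v_j\}$ is an edge. Any face containing two distinct $u_i$, or two distinct $v_j$, contains $\mathbf 0$, because such a pair is a diagonal of a square through $\mathbf 0$.

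Realize $F$ combinatorially as a face of $P(G')$. After translating, $\mathbf 0$ corresponds to the identity and $\mathbf 1$ to some $g\in G'$. By [GP, Theorem 3.5], the vertices of the smallest face containing $1$ and $g$ are the elements of $G'$ that are products of some of the disjoint cycles of $g$.

The permutations corresponding to $u_i$ and $v_j$ must share a nontrivial cycle of $g$. Otherwise they have disjoint supports, and the matrix identity $u_i+v_j=1+u_iv_j$ contradicts their being an edge.

The vertices containing a given nontrivial cycle form a face that misses the identity. That face contains at most one $u_i$ and at most one $v_j$. Hence $g$ has at least $k^2$ nontrivial cycles, and $n\ge2k^2$. ∎
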